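\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stirling}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\newcommand{\Gmodel}{\mathcal{G}(n,D,\mathbf{p})}
\newcommand{\Mmodel}{\mathcal{M}(n,D,p)}
\newcommand{\Imodel}{\mathcal{I}(n,D,p)}

\title{Random Monomial Ideals Have Minimal Free Resolutions\\ of Linear Size}
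\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monomial ideal with $r$ generators in $n$ variables can have Betti numbers of order $r^{\lfloor n/2\rfloor}$. We prove that on average the growth is linear. In every graded model of random monomial ideals, the expected sum of the Betti numbers of the ideal is at most a constant $C_n$ times the expected number of minimal generators. For the two standard models we determine all Betti numbers asymptotically, with constants in closed form. For instance, a sparse random ideal generated in one degree has $\beta_2\sim\frac12\binom{2n-2}{n-1}\beta_1$ and $\beta_n\sim(n-1)^{n-2}\beta_1$. For such ideals we also find the threshold for being Scarf, with the limiting probability at the threshold, and show that it is the threshold for being generic as well. We close with the asymptotics of the regularity.
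\end{abstract}

\section{Introduction}

The Betti numbers $\beta_i=\beta_i(S/M)$ of a monomial ideal $M\subseteq S=k[x_1,\ldots,x_n]$ measure the size of its minimal free resolution. Their worst-case growth is known. For fixed $n$, Bayer, Peeva and Sturmfels \cite{BPS} bounded them by face numbers of cyclic polytopes, which gives $\beta_i=O(\beta_1^{\lfloor n/2\rfloor})$. The ideals $\langle x_1,x_2\rangle^D+\langle x_3,x_4\rangle^D+\cdots$ show that the exponent cannot be lowered. This paper determines what happens for a typical ideal.

We use the \emph{graded model} of De Loera, Petrovi\'c, Silverstein, Stasi and Wilburne \cite{RMI}. Given $\mathbf p=(p_1,\ldots,p_D)\in[0,1]^D$, each monomial of degree $d\in\{1,\dots,D\}$ is placed in a set $G$ independently with probability $p_d$. We put $M=\langle G\rangle$ and write $M\sim\Gmodel$. Two cases are standard:
\[
\Mmodel:\ \mathbf p=(0,\ldots,0,p),\qquad\qquad \Imodel:\ \mathbf p=(p,\ldots,p).
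\]
The second is called the Erd\H{o}s--R\'enyi-type model. Throughout, the field $k$ is arbitrary, $n\geq2$ is fixed, and
\[
r=\expect{\beta_1}
\]
is the expected number of minimal generators. Limits are taken as $D\to\infty$ with $p=p(D)$. We write $f\ll g$ for $f/g\to0$ and abbreviate ``asymptotically almost surely'' to a.a.s.

De Loera, Ho\c{s}ten, Krone and Silverstein \cite{DHKS} found the \emph{length} of the resolution in the model $\Mmodel$: it is a.a.s.\ $n$ once $p\gg D^{-n+1}$. They left the \emph{ranks} open, but their simulations suggested that each $\expect{\beta_i}$ grows linearly with the number of generators \cite[Section 4]{DHKS}. Our first theorem proves a linear bound in every graded model, with no condition on the parameters.

\begin{theorem}\label{thm:linear}
There is a constant $C_n$, depending only on $n$, such that for all $D$ and $\mathbf p$ the ideal $M\sim\Gmodel$ satisfies
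\[
\expect{\beta_1+\beta_2+\cdots+\beta_n}\leq C_n\,\expect{\beta_1}.
\]
\end{theorem}

In the two standard models we can find the slopes. For $2\le i\le n$ set
\begin{equation}\label{eq:c}
c_{n,i}=\frac{n}{(n-1)\,i\,(i-1)}\sum_{j=0}^{i}(-1)^{i-j}\binom ij\binom{j(n-1)}{n},
\qquad
L=\left(\frac{(n-1)!}{p}\right)^{\frac1{n-1}}.
\end{equation}
The number $L$ is the scale of the distance between neighboring generators in $\Mmodel$.

\begin{theorem}\label{thm:M}
Let $M\sim\Mmodel$ with $p\gg D^{-n+1}$, and let $2\leq i\leq n$. The following limits hold in $L^1$, and hence in probability.
\begin{enumerate}
\item[(a)] $\beta_i/r-b_i(p)\to0$, where $b_i(p)$ is the series \eqref{eq:b}, which does not involve $D$.
\item[(b)] If also $p\ll1$, then $\beta_i/r\to c_{n,i}$. For each $x>0$ the graded Betti numbers satisfy
\[
\frac1r\sum_{j\leq D+xL}\beta_{i,j}\ \longrightarrow\ c_{n,i}\int_0^{x^{n-1}}\frac{u^{i-2}e^{-u}}{(i-2)!}\,du .
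\]
\end{enumerate}
\end{theorem}

So the whole Betti table has a limit shape. One has $c_{n,2}=\frac12\binom{2n-2}{n-1}$ and $c_{n,n}=(n-1)^{n-2}$, and the first values are these:
\[
\begin{array}{c|ccccc}
c_{n,i}&i=2&3&4&5&6\\\hline
n=3&3&2\\
n=4&10&18&9\\
n=5&35&130&160&64\\
n=6&126&875&2000&1875&625
\end{array}
\]
In the Erd\H{o}s--R\'enyi-type model the slopes are given by Stirling numbers of the second kind.

\begin{theorem}\label{thm:ER}
Let $M\sim\Imodel$ with $D^{-n}\ll p\ll1$. Then, writing $y_+=\max(y,0)$,
\[
r\ \sim\ v:=\frac1{(n-1)!}\sum_{j=0}^n(-1)^j\binom nj\left(\log\frac1{pD^j}\right)_+^{n-1}\ \longrightarrow\ \infty,
\]
and $\beta_i/r\to(i-1)!\stirling ni$ in $L^1$ for $1\leq i\leq n$.
\end{theorem}

The conjectures of \cite{RMI} on projective dimension and Cohen--Macaulayness concern this model, while \cite{DHKS} treats their analogues for $\Mmodel$. Theorem \ref{thm:ER} determines both properties in the original setting.

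\begin{cor}\label{cor:CM}
Let $M\sim\Imodel$ with $p\gg D^{-n}$. Then $\pdim(S/M)=n$ a.a.s., and $S/M$ is Cohen--Macaulay with probability $(1-(1-p)^D)^n+o(1)$.
\end{cor}

The \emph{Scarf complex} of $M$ consists of the sets of minimal generators whose lcm is shared by no other such set. We call $M$ \emph{Scarf} if this complex supports the minimal free resolution. We call $M$ \emph{generic} if, whenever two minimal generators have the same positive exponent in some variable, a third one strongly divides their lcm (see Section \ref{sec:contact}). Generic ideals are Scarf \cite[Theorem 6.13]{MS}. By \cite[Theorem 1.3]{DHKS}, the ideal $M\sim\Mmodel$ is a.a.s.\ not Scarf for $p\gg D^{-n+2-1/n}$, and the behavior for $D^{-n+3/2}\ll p\ll D^{-n+2-1/n}$ was left open. We settle it.

\begin{theorem}\label{thm:scarf}
Let $n\geq3$ and $M\sim\Mmodel$, and suppose that $pD^{n-2+1/n}\to y\in[0,\infty]$. Then $\prob{M\text{ is Scarf}\,}$ and $\prob{M\text{ is generic}}$ both converge to
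\[
\exp\left(-\kappa_n\Bigl(\frac{y}{(n-1)!}\Bigr)^{\frac n{n-1}}\right),
\qquad\text{where }\ \kappa_n=\binom n2\binom{2n-4}{n-2}\,\Gamma\Bigl(2-\frac1{n-1}\Bigr).
\]
\end{theorem}

By passing to subsequences, the probability of being Scarf but not generic tends to $0$ for every $p(D)$. This corrects one half of \cite[Theorem 1.4]{DHKS}, which gives $D^{-n+3/2}$ as the threshold both for genericity and for strong genericity (no variable has the same positive exponent in two minimal generators). The proof there treats strong genericity, and identifies the two notions for ideals generated in one degree. They differ: $\langle x_1^3x_3,\,x_2^3x_3,\,x_1^2x_2^2\rangle$ is generic but not strongly generic.

By Theorem \ref{thm:M}, nearly all syzygies in $\Mmodel$ have degree $(1+o(1))D$. The regularity is set by a few exceptional ones, and it is governed by the Krull dimension.

\begin{theorem}\label{thm:reg}
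Let $1\leq t\leq n-2$ be an integer. Suppose that $M\sim\Mmodel$ with $D^{-t}\ll p\ll D^{-t+1}$, or that $M\sim\Imodel$ with $D^{-t-1}\ll p\ll D^{-t}$. Then $\dim(S/M)=t$ a.a.s., and $\reg(S/M)/D\to t$ in probability.
\end{theorem}

We finish the introduction with related work. The dimension statement for $\Imodel$ is from \cite{RMI}. The degree in that model is studied in \cite{SWY}, and \cite{MPS} reports recent experiments on lcm-lattices. Our contact sets extend the ``witness lcm'' picture of \cite{DHKS} to all homological degrees. Scarf complexes are related to Delaunay complexes for a distance whose unit ball is a simplex \cite{Man,CJ}. From that viewpoint, Theorem \ref{thm:M} is a counterpart of Euclidean results on linear expected size \cite{Dwyer} and on Gamma-distributed radii \cite{ENR}, and we count empty regions as is customary there. For uniform points in a cube, the analogues of $\expect{\beta_1}$ and $\expect{\beta_n}$ in Theorem \ref{thm:ER} were found by Barndorff-Nielsen and Sobel \cite{BNS} and by Fill and Naiman \cite{FN}, in the language of Pareto records. Theorem \ref{thm:linear} needs a different argument, because a general graded model mixes arbitrarily many scales and one has no usable estimate for $r$. Random Betti tables in a growing number of variables are the subject of \cite{EEL,EY,BEY}.

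\section{The size of the minimal free resolution}

\subsection{Contact sets and critical degrees}\label{sec:contact}

We identify monomials with exponent vectors, so that $g\leq\alpha$ means that $g$ divides $\alpha$, and $|\alpha|$ is the degree. We write $q=1-p$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $n$ unless we say otherwise.

Let $\alpha\neq0$. The \emph{contact set} of a divisor $g\leq\alpha$ is
\[
T_\alpha(g)=\{j\in\supp\alpha: g_j=\alpha_j\},
\]
and $g$ \emph{strongly divides} $\alpha$ if this set is empty. The upper Koszul complex of $M=\langle G\rangle$ in degree $\alpha$ is
\[
K^\alpha=\{\sigma\subseteq\supp\alpha:\ \sigma\cap T_\alpha(g)=\emptyset\text{ for some }g\in G\text{ with }g\leq\alpha\}.
\]
It depends only on $M$, and by \cite[Theorem 1.34]{MS},
\begin{equation}\label{eq:koszul}
\beta_{i,\alpha}:=\beta_{i,\alpha}(S/M)=\dim_k\widetilde H_{i-2}(K^\alpha;k)\qquad(i\geq1).
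\end{equation}

\begin{definition}
A degree $\alpha$ is \emph{critical} if no element of $G$ strongly divides it and it is the lcm of some minimal generators different from $\alpha$. It is \emph{simple of rank $i$} if exactly $i$ elements of $G$ divide it and their contact sets are the $i$ blocks of a partition of $\supp\alpha$.
\end{definition}

\begin{lemma}\label{lem:koszul}
(a) We have $\sum_i\beta_{i,\alpha}\leq2^n$. If $\alpha$ is not critical, then $\beta_{i,\alpha}=0$ for all $i\geq2$.

(b) Suppose that exactly $i$ elements of $G$ divide $\alpha$, and that their contact sets form an irredundant cover of $\supp\alpha$. Then $\beta_{i,\alpha}=1$, and the other Betti numbers in degree $\alpha$ vanish. This applies when $\alpha$ is simple of rank $i$.
\end{lemma}

\begin{proof}
The complex $K^\alpha$ has at most $2^n$ faces. If $\alpha$ has a strong divisor in $G$, it is a full simplex. If $\alpha$ is a minimal generator, it is $\{\emptyset\}$. If some $j\in\supp\alpha$ is in no contact set of a minimal generator, it is void or a cone with apex $j$. This proves (a), and (b) for $i=1$. In (b) with $i\geq2$, the complex is a union of $i$ simplices with no common vertex, any $i-1$ of which have one. By the nerve lemma it is homotopy equivalent to an $(i-2)$-sphere.
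\end{proof}

Let $\mu_T=\mu_T(\alpha)$ be the expected number of divisors of $\alpha$ in $G$ with contact set $T$. For nonempty $T_1,\ldots,T_s$, count the tuples of distinct divisors in $G$ with these contact sets, and set the count to zero if $\alpha$ has a strong divisor in $G$. By independence, the expected count is at most
\begin{equation}\label{eq:union}
\mu_{T_1}\cdots\mu_{T_s}\,e^{-\mu_\emptyset}.
\end{equation}
If $\alpha$ is critical, an irredundant cover of $\supp\alpha$ by contact sets of minimal generators gives such a tuple with $2\leq s\leq n$. If $\alpha$ is critical but not simple, there is a tuple with $2\leq s\leq n+1$ whose sets cover $\supp\alpha$ and are not pairwise disjoint. Indeed, if the irredundant cover is a partition, we add one more divisor.

We will also use the standard fact that a sum $X$ of independent indicators satisfies $\expect{(1+X)^s}\leq C_s(1+\expect X)^s$.

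\subsection{Resolutions have linear size on average}

We prove a local form of Theorem \ref{thm:linear}, which will also control boundary effects later.

\begin{prop}\label{prop:local}
Let $M\sim\Gmodel$. Let $U\subseteq\N^n$ be closed under taking divisors, and let $r(U)$ be the expected number of minimal generators of $M$ in $U$. Then the expected number of critical degrees in $U$ is at most $C\,r(U)$.
\end{prop}

The plan is to charge a critical degree $\alpha$ to a generator of largest degree dividing it. Monomials of the same degree are equally likely, so we may move the charge to monomials $z$ that lie well inside the set of divisors of $\alpha$. Lemma \ref{lem:slice} provides enough of these. Lemma \ref{lem:contract} then shows that the region in which the other generators must lie is comparable to a region that must be empty. This bounds the charge on each $z$.

\begin{lemma}\label{lem:slice}
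Suppose that $1\leq\alpha_j\leq d$ for all $j$ and that $a=|\alpha|-d\geq1$. Put $s_j=\min(\alpha_j,a)$ and $V=s_1\cdots s_n/a$. Let $N_T$ be the number of divisors of $\alpha$ of degree $d$ with contact set $T$.
\begin{enumerate}
\item[(a)] $N_T\leq nV/\prod_{j\in T}s_j$. If $N_T>0$, then $s_l\geq a/n$ for some $l\notin T$.
\item[(b)] Let $Z(\alpha,d)$ be the set of $z\in\N^n$ of degree $d$ with
\[
\frac{s_j}{2n}\leq\alpha_j-z_j\leq s_j\quad\text{and}\quad z_j+1\geq\frac{s_j}{2n}\qquad\text{for all }j.
\]
If $a\geq4n^2$, then $N_\emptyset\geq|Z(\alpha,d)|\geq cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the divisor as $\alpha-\gamma$. Then $|\gamma|=a$, with $\gamma_j=0$ for $j\in T$ and $1\leq\gamma_j\leq s_j$ for $j\notin T$. If such a $\gamma$ exists, then $s_l\geq a/n$ for some $l\notin T$. The coordinate $\gamma_l$ is determined by the others, so $N_T\leq s_l^{-1}\prod_{j\notin T}s_j$.

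(b) We may assume that $\alpha_n$ is the largest coordinate. From $\alpha_n\leq d$ we get $\sum_{j<n}\alpha_j\geq a$, and so $\sum_{j<n}s_j\geq a$. Let $\theta=a/(s_1+\cdots+s_n)$. Since $s_n$ is the largest $s_j$ and $s_n\le a$, we have $1/n\leq\theta\leq1-1/n$ and $\theta s_n\geq a/n$. Put $\eps=1/(4n^2)$. For each $j<n$ choose an integer $\gamma_j$ with
\[
\lceil\theta s_j\rceil\leq\gamma_j\leq\lceil(\theta+\eps)s_j\rceil ,
\]
and let $\gamma_n=a-\sum_{j<n}\gamma_j$. There are at least $\prod_{j<n}\eps s_j\geq\eps^{n-1}V$ choices. For each of them,
\[
\theta s_n\ \geq\ \gamma_n\ \geq\ \theta s_n-n(\eps a+1)\ \geq\ \frac a{2n}.
\]
Hence for all $j$ we have $s_j/(2n)\leq\gamma_j\leq s_j$ and $\alpha_j-\gamma_j+1\geq(1-\theta-\eps)s_j\geq s_j/(2n)$. Thus $\alpha-\gamma\in Z(\alpha,d)$. Every element of $Z(\alpha,d)$ strongly divides $\alpha$.
\end{proof}

\begin{lemma}\label{lem:contract}
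Let $z,w\in\N^n$ with $w_j\geq1$, let $d\leq|z|$, and let $B$ be a positive integer. Among the monomials $h$ of degree $d$ with $h_j>z_j$, the number satisfying $h_l<z_l+B(w_l+1)$ for all $l$ is at most $C$ times the number satisfying $h\leq z+w$. Here $C$ depends only on $n$ and $B$.
\end{lemma}

\begin{proof}
We contract the first set towards $z$. Write $h=z+\xi-\zeta$, where $\xi,\zeta\in\N^n$ have disjoint supports. Then $|\zeta|=|\xi|+b$ with $b=|z|-d\geq0$. Put $\xi'_l=\lfloor\xi_l/B\rfloor$ for $l\neq j$, and $\xi'_j=\max(1,\lfloor\xi_j/B\rfloor)$. Then $\xi'\leq w$, $\xi'\leq\xi$, and $|\xi|\leq B(|\xi'|+n)\leq B(n+1)|\xi'|$. Therefore
\[
\rho=\frac{|\xi'|+b}{|\xi|+b}\quad\text{satisfies}\quad\frac1{B(n+1)}\leq\rho\leq1.
\]
The coordinates of $\rho\zeta$ sum to the integer $|\xi'|+b$. Round each of them up or down to get $\zeta'\in\N^n$ with the same sum. Then $\zeta'\leq\zeta\le z$, so $h'=z+\xi'-\zeta'$ is a monomial of degree $d$ with $h'_j>z_j$ and $h'\leq z+w$.

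The monomial $h'$ determines $\xi'$ and $\zeta'$, as their supports are disjoint. Given $\xi'$, there are at most $(2B)^n$ possibilities for $\xi$. Each one determines $\rho$, and $|\zeta_l-\zeta_l'/\rho|<B(n+1)$ for all $l$. So the map $h\mapsto h'$ has bounded fibers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The elements of $G$ supported on a given set of variables form a graded model in those variables. For degrees with such support, this restriction affects neither criticality nor being a minimal generator. Since there are no critical degrees in one variable, it suffices to count critical degrees of full support.

\emph{Step 1: moving the charge.} For such a degree $\alpha\in U$, let $g$ be a minimal generator of largest degree dividing $\alpha$. Put $d=|g|$, $a=|\alpha|-d$ and $T=T_\alpha(g)$. Then $\alpha_j\leq d$ for all $j$, $a\geq1$, and $T\neq\emptyset$. Since $g\in U$, the degrees with $a\leq8n^4$ contribute at most $Cr(U)$. For the others, note that the following event $E=E(\alpha,d,T)$ occurs:
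\begin{quote}
no element of $G$ strongly divides $\alpha$, and for each $j\notin T$ there is an $h\in G$ with $h\leq\alpha$, $|h|\leq d$ and $h_j=\alpha_j$.
\end{quote}
This event does not involve the divisors with contact set exactly $T$. By Lemma \ref{lem:slice}, the remaining contribution is therefore at most
\[
\sum_{\alpha,d,T}p_dN_T\,\prob E\ \leq\ C\sum_{\alpha,d,T}\ \sum_{z\in Z(\alpha,d)}p_d\,\prob E\prod_{j\in T}s_j^{-1}.
\]
The sums run over $\alpha\in U$ and $d$ as in that lemma with $a>8n^4$, and over $T\neq\emptyset$ with $N_T>0$.

Each $z$ in this sum lies in $U$ and strongly divides $\alpha$, so $E$ implies $z\notin M$. Moreover, $p_d\prob{z\notin M}$ is at most the probability that $z$ is a minimal generator. It is thus enough to show, for fixed $T$ and fixed $z$ with $\prob{z\notin M}>0$, that
\begin{equation}\label{eq:charge}
\sum_\alpha\prob{E\mid z\notin M}\prod_{j\in T}s_j^{-1}\ \leq\ C.
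\end{equation}
Here $d=|z|$, and $\alpha$ runs over the degrees above for which $z\in Z(\alpha,d)$.

\emph{Step 2: separating the scales.} Say that $\alpha$ has \emph{level} $m$ if $2^m\leq a<2^{m+1}$. For each $m\geq0$ define
\[
\tau_j=\min(z_j+1,2^m),\qquad w_j=\lceil\tau_j/(2n)\rceil-1,\qquad B=4n^2+1 .
\]
If $\alpha$ has level $m$, the definition of $Z(\alpha,d)$ gives $\tau_j\leq s_j\leq2n\tau_j$, and so
\begin{equation}\label{eq:box}
w_j<\alpha_j-z_j\leq2n\tau_j\leq4n^2(w_j+1).
\end{equation}
Define three sets of monomials $h$ of degree at most $d$:
\begin{align*}
R_m&=\{h:\ h\leq z+w,\ h\not\leq z\},\\
Q_m&=\{h:\ h_l<z_l+B(w_l+1)\text{ for all }l,\text{ and }h_j>z_j\text{ for some }j\text{ with }w_j\geq1\},\\
Q'_m&=\{h\in Q_m:\ 2^m/(2n^2)\leq h_l-z_l<2^{m+1}\text{ for some }l\}.
\end{align*}
Let $X_m=|G\cap Q_m|$, $X'_m=|G\cap Q'_m|$, $\lambda_m=\expect{|G\cap R_m|}$ and $\nu_m=\expect{X'_m}$. Lemma \ref{lem:contract}, applied in each degree and for each $j$, gives $\expect{X_m}\leq C\lambda_m$. The sets $Q_m$ increase with $m$, and a given monomial lies in at most $C$ of the sets $Q'_m$. Hence
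\begin{equation}\label{eq:sigma}
\sigma_m:=\nu_0+\cdots+\nu_m\leq C\lambda_m .
\end{equation}

\emph{Step 3: counting at one level.} Suppose that $E$ occurs for some $\alpha$ of level $m$. By \eqref{eq:box}, the elements of $R_m$ strongly divide $\alpha$, so $G\cap R_m=\emptyset$. By Lemma \ref{lem:slice}(a), some $l\notin T$ has $\alpha_l-z_l\geq a/(2n^2)>4n^2$. Then $w_l\geq1$ by \eqref{eq:box}. The monomial $h$ that $E$ supplies for this $l$ lies in $Q'_m$, so $X'_m\geq1$.

Now count the possible $\alpha$ one coordinate at a time. For $j\in T$ there are at most $2n\tau_j$ values of $\alpha_j$, and the weight $s_j^{-1}\leq\tau_j^{-1}$ compensates for them. For $j\notin T$ with $w_j=0$ there are at most $4n^2$ values. For $j\notin T$ with $w_j\geq1$, the value $\alpha_j$ is the $j$th coordinate of an element of $G\cap Q_m$, so there are at most $X_m$ values. The weighted number of $\alpha$ of level $m$ for which $E$ occurs is thus at most
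\[
C\,X'_mX_m^n\,\mathbf 1_{\{G\cap R_m=\emptyset\}}.
\]
This variable involves no divisor of $z$, so it is independent of the event $z\notin M$. Conditioning on $G\cap R_m=\emptyset$ only removes terms from $X_m$ and $X'_m$. Level $m$ therefore contributes to \eqref{eq:charge} at most
\[
Ce^{-\lambda_m}\expect{X'_mX_m^n}\leq Ce^{-\lambda_m}\nu_m\expect{(1+X_m)^n}\leq C\nu_m(1+\lambda_m)^ne^{-\lambda_m}\leq C\nu_me^{-c\sigma_m},
\]
where the last step uses \eqref{eq:sigma}. Finally $\sum_m\nu_me^{-c\sigma_m}\leq\int_0^\infty e^{-cx}\,dx$, which proves \eqref{eq:charge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Apply Lemma \ref{lem:koszul}(a) and Proposition \ref{prop:local} with $U=\N^n$.
\end{proof}

\section{The Betti numbers of ideals generated in one degree}\label{sec:M}

\subsection{The Betti table has a limit shape}

Let $M\sim\Mmodel$. There are $m_n(D)=\binom{D+n-1}{n-1}$ monomials of degree $D$, so $r=p\,m_n(D)\sim(D/L)^{n-1}$. Note that $L\geq1$. For a degree $\alpha$ we write
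\[
a=|\alpha|-D,\qquad u=\frac{pa^{n-1}}{(n-1)!}=\Bigl(\frac aL\Bigr)^{n-1}.
\]
Critical degrees lie in $[0,D]^n$ and have $1\leq a\leq nD$, and we consider only degrees of this kind. At most $Cm_n(D)$ of them share a value of $a$. If $\alpha$ has full support, Lemma \ref{lem:slice} with $d=D$ gives
\begin{equation}\label{eq:mu}
\mu_T\leq\frac{npV}{\prod_{j\in T}s_j},\qquad e^{-\mu_\emptyset}\leq Ce^{-cpV}.
\end{equation}
(For $a<4n^2$ the second bound holds because $V$ is bounded.)

Call $\alpha$ \emph{interior} if $\alpha_j\geq a$ for all $j$. In this case $N_T=\binom{a-1}{n-1-|T|}$ for $T\neq[n]$, and $N_{[n]}=0$. So $K^\alpha$ has the law of the random complex $K_a$ generated by choosing each nonempty $\sigma\subseteq[n]$ independently with probability $1-q^{\binom{a-1}{|\sigma|-1}}$. For $i\geq2$ define
\begin{equation}\label{eq:b}
\phi_i(a)=\expect{\dim_k\widetilde H_{i-2}(K_a;k)},\qquad b_i(p)=\frac1p\sum_{a\geq1}\phi_i(a).
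\end{equation}

\begin{lemma}\label{lem:tail}
Let $0<\eta\leq1$ and suppose that $\alpha_j\geq\eta a$ for all $j$. Then, with constants depending also on $\eta$,
\[
\prob{\alpha\text{ is critical}}\leq Ca^{-n}u^2e^{-cu}\leq C\,\frac pL\Bigl(\frac aL\Bigr)^{n-2}e^{-c(a/L)^{n-1}}.
\]
The probability that $\alpha$ is critical but not simple obeys the same bounds with an extra factor $1/a$.
\end{lemma}

\begin{proof}
We have $\eta a\leq s_j\leq a$, so \eqref{eq:mu} gives $\mu_T\leq Cua^{-|T|}$ and $e^{-\mu_\emptyset}\leq Ce^{-cu}$. Apply \eqref{eq:union}. The sizes of the contact sets sum to at least $n$ in the first case and to at least $n+1$ in the second. Powers of $u$ beyond the second are absorbed by the exponential.
\end{proof}

In particular $b_i(p)\leq C$, and the part of the series with $a>xL$ tends to $0$ as $x\to\infty$, uniformly in $p$.

\begin{lemma}\label{lem:limit}
For $0<x\leq\infty$,
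\[
\lim_{p\to0}\ \frac1p\sum_{a\leq xL}\phi_i(a)=c_{n,i}\int_0^{x^{n-1}}\frac{u^{i-2}e^{-u}}{(i-2)!}\,du .
\]
\end{lemma}

\begin{proof}
Let $p\to0$ and $a/L\to y\in(0,\infty)$, so that $u\to y^{n-1}$. An interior degree is simple of rank $i$ with probability
\[
q^{m_n(a)-i}\sum_\pi\prod_{T\in\pi}pN_T,
\]
where $\pi$ runs over the partitions of $[n]$ into $i$ blocks. Here $q^{m_n(a)-i}\sim e^{-u}$ and $pN_T\sim|T|!\binom{n-1}{|T|}ua^{-|T|}$. By the exponential formula,
\[
\sum_\pi\prod_{T\in\pi}|T|!\binom{n-1}{|T|}=\frac{n!}{i!}A_{n,i},\qquad A_{n,i}:=[z^n]\bigl((1+z)^{n-1}-1\bigr)^i .
\]
The binomial theorem shows that $A_{n,i}$ is the alternating sum in \eqref{eq:c}. By Lemmas \ref{lem:koszul} and \ref{lem:tail}, the outcomes that are not simple are negligible. Hence
\[
\frac Lp\,\phi_i(a)\ \longrightarrow\ \frac{nA_{n,i}}{i!}\,y^{i(n-1)-n}e^{-y^{n-1}} .
\]
Lemma \ref{lem:tail} also supplies a dominating function, so the sum converges to the integral of this expression over $0<y<x$. The substitution $u=y^{n-1}$ turns the integrand into $\frac{nA_{n,i}}{(n-1)\,i!}u^{i-2}e^{-u}$, as required.
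\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
We have $r\to\infty$ and $L\ll D$. Fix $x>0$ and $0<\eta<1/n$, and split $\beta_i=\sum_\alpha\beta_{i,\alpha}$ into three parts.

The degrees with $\min_j\alpha_j<\eta D$ form a set $U$ that is closed under taking divisors, with $r(U)\leq(C\eta+o(1))r$. By Proposition \ref{prop:local}, they contribute at most $(C\eta+o(1))r$ in expectation.

By Lemma \ref{lem:tail}, the degrees outside $U$ with $a>xL$ contribute at most $\eps_\eta(x)\,r$ in expectation, where $\eps_\eta(x)\to0$ as $x\to\infty$.

Let $W$ be the contribution of the remaining degrees. For large $D$ they are all interior, and for each $a\leq xL$ there are $(1-n\eta+o(1))^{n-1}m_n(D)$ of them. So
\[
\expect W=(1-n\eta+o(1))^{n-1}\,\frac rp\sum_{a\leq xL}\phi_i(a).
\]
To bound the variance, tile $\N^n$ by cubes $Q$ of side $\lceil xL\rceil$ and write $W=\sum_QW_Q$. With implied constants depending on $x$, only $O(r)$ cubes occur. The variable $W_Q$ depends only on the elements of $G$ in $Q$ and the adjacent cubes. Their number $X_Q$ has mean $O(1)$, and $W_Q\leq2^nX_Q^n$. Thus $\expect{W_Q^2}=O(1)$, and each $W_Q$ is independent of all but $O(1)$ of the others. It follows that $\Var[W]=O(r)$, so $(W-\expect W)/r\to0$ in $L^1$.

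Letting $x\to\infty$ and then $\eta\to0$ proves (a), and Lemma \ref{lem:limit} gives the first claim of (b). Keeping $x$ fixed and letting $\eta\to0$ gives the second.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:M}}

The term $a=n-1$ shows that $b_n(p)\geq p^{n-1}$, and $b_n(p)\to(n-1)^{n-2}$ as $p\to0$. So $b_n(p)$ is bounded away from zero, and we recover the theorem of \cite{DHKS} that $\pdim(S/M)=n$ a.a.s.

The numbers $c_{n,i}$ do not depend on the field, but the numbers $b_i(p)$ can. Booms, Erman and Yang \cite{BEY} found characteristic dependence for random flag complexes on many vertices. Here six variables suffice. For $p=1/2$, the next statement concerns almost all monomial ideals generated in degree $D$.

\begin{cor}
Fix $n\geq6$ and $0<p<1$. There is a $\delta>0$ such that a.a.s.\ the value of $\beta_3$ in characteristic $2$ exceeds its value in characteristic $0$ by at least $\delta r$.
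\end{cor}

\begin{proof}
By universal coefficients, each $\phi_3(a)$ is at least as large in characteristic $2$ as in characteristic $0$. For $a=3$ the inequality is strict, because $K_3$ is the six-vertex real projective plane with positive probability. Apply Theorem \ref{thm:M}(a).
\end{proof}

The rows of the random Betti tables of Ein, Erman and Lazarsfeld \cite{EEL} are asymptotically Gaussian, with their peak halfway along the resolution. Our limiting Betti sequences are Gaussian too, but their peak is about $72\%$ of the way along.

\begin{cor}
As $n\to\infty$, the distribution on $\{2,\ldots,n\}$ proportional to $c_{n,i}$ is asymptotically normal, with mean $\frac n{2\log2}$ and variance $\frac{(1-\log2)\,n}{4\log^22}$.
\end{cor}

\begin{proof}
Let $P(t)=\sum_iA_{n,i}t^i=[z^n]\,(1+t-t(1+z)^{n-1})^{-1}$ and $\rho=(1+1/t)^{1/(n-1)}$. Partial fractions give
\[
P(t)=\frac1{(n-1)(1+t)}\sum_{\zeta^{n-1}=1}\frac{\rho\zeta}{(\rho\zeta-1)^{n+1}} .
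\]
Let $\frac12\leq t\leq2$ and let $n$ be large. Then $\rho-1\leq2/(n-1)$, whereas $|\rho\zeta-1|\geq4/(n-1)$ for $\zeta\neq1$. So the term $\zeta=1$ dominates, and uniformly for $|s|\le\log 2$,
\[
P(e^s)/P(1)=\exp\bigl(n\psi(s)+O(s)+o(1)\bigr),\qquad\psi(s)=\log\log2-\log\log(1+e^{-s}).
\]
Taking $s$ of order $n^{-1/2}$ shows that the distribution proportional to $A_{n,i}$ is asymptotically normal with mean $n\psi'(0)$ and variance $n\psi''(0)$, which are the stated values. Taking $s$ small and fixed shows that its mass outside $|i-n\psi'(0)|\leq\eps n$ is exponentially small for every $\eps>0$. Reweighting by $1/(i(i-1))$ therefore changes it by $o(1)$ in total variation.
\end{proof}

\section{The Betti numbers in the Erd\H{o}s--R\'enyi-type model}

Let $M\sim\Imodel$ with $D^{-n}\ll p\ll1$. For $\alpha\in\{0,\ldots,D\}^n$ we now write
\[
\bar\alpha_j=\alpha_j+1,\qquad\Pi=\bar\alpha_1\cdots\bar\alpha_n,\qquad u=p\,\Pi .
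\]
Let $\omega=\min(\log(1/p),\log(pD^n))$, so that $\omega\to\infty$ and $\omega\leq\frac n2\log D$. The \emph{core} is the set of $\alpha$ with $\omega\leq\alpha_j\leq D/n$ for all $j$.

\begin{lemma}\label{lem:sum}
We have $c\,\omega^{n-1}\leq v\leq C\omega^{n-1}$. For fixed $s,b>0$, the sum of $u^se^{-bu}/\Pi$ over the core is $(\Gamma(s)b^{-s}+o(1))v$, and the sum over the other $\alpha$ is $o(v)$.
\end{lemma}

\begin{proof}
The $n$-fold convolution of the indicator function of $[0,\ell]$ is
\[
v_\ell(t)=\frac1{(n-1)!}\sum_j(-1)^j\binom nj(t-j\ell)_+^{n-1},
\]
so $v=v_{\log D}(\log(1/p))$. By scaling and symmetry, $v_\ell(t)=\min(t,n\ell-t)^{n-1}\chi(t/\ell)$ on $[0,n\ell]$, where $\chi$ is continuous and positive on $[0,n]$. This gives the first claim. It also shows that if $\ell=\log D+o(\omega)$ and $t=\log(1/p)+o(\omega)$, then $v_\ell(t+x)/v$ tends to $1$ for each $x$ and is at most $C(1+|x|)^{n-1}$.

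Put $\tilde u(y)=pe^{y_1+\cdots+y_n}$. If $\ell_1=o(\omega)$ and $\ell_2=\log D+o(\omega)$, dominated convergence gives
\begin{equation}\label{eq:cube}
\int_{[\ell_1,\ell_2]^n}\tilde u^se^{-b\tilde u}\,dy=\int_{\mathbb R}e^{sx-be^x}\,v_{\ell_2-\ell_1}\bigl(\log(1/p)-n\ell_1+x\bigr)\,dx\ \sim\ \Gamma(s)b^{-s}v .
\end{equation}
Attach to $\alpha$ the box $\prod_j[\log\bar\alpha_j,\log(\bar\alpha_j+1)]$. Its volume is within a factor $2^n$ of $1/\Pi$, and on it $\tilde u$ is within a factor $2^n$ of $u$. In the core both factors are $1+o(1)$. The boxes of the core tile a cube as in \eqref{eq:cube}, which gives the sum over the core. All the boxes together tile another such cube. The remaining sum is at most a constant times the difference of the two integrals with $2^{-n}b$ in place of $b$, and this is $o(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
\emph{Expectation.} Let $\alpha\neq0$. Counting divisors gives $\mu_T\leq u/\prod_{j\in T}\bar\alpha_j$. Every nonzero $g$ with $g_j\leq(\alpha_j-1)_+/n$ for all $j$ is a strong divisor of degree at most $D$, so $\mu_\emptyset\geq(2n)^{-n}u-1$. By \eqref{eq:union}, $\alpha$ is critical or a minimal generator with probability at most $Cue^{-cu}/\Pi$. In the core, it is critical but not simple with probability at most $C\omega^{-1}ue^{-cu}/\Pi$. By Lemmas \ref{lem:koszul} and \ref{lem:sum}, $\beta_i$ exceeds the number of simple degrees of rank $i$ in the core by a nonnegative variable of mean $o(v)$.

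Define a \emph{cell} to be a pair $(\alpha,F)$, where $\alpha$ is in the core and $F$ is a set of $i$ divisors whose contact sets are the blocks of a partition of $[n]$. The cell is \emph{present} if $F$ is exactly the set of divisors of $\alpha$ in $G$. All divisors of $\alpha$ have degree at most $D$, so this has probability $p^iq^{\Pi-1-i}$. There are $\prod_{j\notin T}\alpha_j$ divisors with contact set $T$, and hence $\stirling ni(\alpha_1\cdots\alpha_n)^{i-1}$ cells at $\alpha$. Uniformly in the core, $\alpha$ is therefore simple of rank $i$ with probability
\[
(1+o(1))\stirling ni\frac{u^ie^{-(1+o(1))u}}{\Pi}.
\]
Lemma \ref{lem:sum} gives $\expect{\beta_i}\sim(i-1)!\stirling niv$. In particular $r\sim v\to\infty$.

\emph{Concentration.} Fix a large $B$. Let $W$ count the present cells with $1/B\leq u\leq B$ and with $g_j+1\geq\bar\alpha_j/B$ for all $g\in F$ and all $j$. The last condition discards a fraction $O(1/B)$ of the cells at each $\alpha$. Where the first one fails, $u^i\leq B^{-1/2}(u^{i-1/2}+u^{i+1/2})$. So $W\leq\beta_i$, and Lemma \ref{lem:sum} gives $\expect{\beta_i-W}\leq(CB^{-1/2}+o(1))v$. It remains to prove that $\Var[W]=o(v^2)$.

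Fix $R>B$. Call two of these cells \emph{far} if $\bar\alpha_j/\bar\alpha'_j\notin[1/R,R]$ for some $j$, and \emph{near} otherwise. For far cells, $F$ and $F'$ are disjoint, and $\alpha$ and $\alpha'$ have at most $B/(Rp)$ common divisors. The probability that both are present is then at most $q^{-B/(Rp)}\leq e^{2B/R}$ times the product of their probabilities.

For near pairs, group the degrees $\alpha$ into the dyadic boxes $2^{m_j}\leq\bar\alpha_j<2^{m_j+1}$. With implied constants depending on $B$ and $R$, only $O(\omega^{n-1})=O(v)$ boxes contain an $\alpha$ with $1/B\leq u\leq B$. Fix such a box. All monomials in near pairs with $\alpha$ in this box come from one set of $O(1/p)$ monomials. If $X$ of these lie in $G$, then at most $X^{2i}$ such pairs are present, because $F$ determines its cell. Since $\expect{X^{2i}}=O(1)$, we obtain
\[
\expect{W^2}\leq e^{2B/R}\,\expect W^2+O(v).
\]
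As $R$ is arbitrary, $\Var[W]=o(v^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CM}]
The ring $S/M$ is Artinian exactly when $G$ contains a power of each variable, which has probability $(1-q^D)^n$. Passing to subsequences, we may assume that $p\to0$ or that $p$ is bounded below. In the first case $\beta_n>0$ a.a.s.\ by Theorem \ref{thm:ER}. In the second, $S/M$ is a.a.s.\ Artinian. Either way $\pdim(S/M)=n$ a.a.s. In that event $S/M$ has depth zero, so it is Cohen--Macaulay if and only if it is Artinian.
\end{proof}

\section{Scarf ideals and generic ideals have the same threshold}

Let $n\geq3$ and $M\sim\Mmodel$, with the notation of Section \ref{sec:M}. The hypothesis of Theorem \ref{thm:scarf} says that
\[
r/L\ \longrightarrow\ \lambda:=\bigl(y/(n-1)!\bigr)^{n/(n-1)}.
\]
A \emph{tie} is a pair of elements of $G$ that have the same positive exponent in some variable and whose lcm has no strong divisor in $G$. Thus $M$ is generic exactly when there are no ties. We show that a typical tie prevents $M$ from being Scarf, that the probability of having no typical tie follows a Poisson law, and that other ties do not occur. The first step is close in spirit to the characterizations of genericity in \cite{MSY}.

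\begin{lemma}\label{lem:notscarf}
Let $g\neq h$ be the only elements of $G$ dividing $\alpha=\lcm(g,h)$, and suppose that $g_j=h_j>0$. Suppose also that for each $l$ some $f\in G$ has $f_s<\alpha_s$ for all $s\neq l$. Then $M$ is not Scarf.
\end{lemma}

\begin{proof}
The monomial $\alpha-\mathbf e_j$ is not in $M$. By the last hypothesis, only finitely many of its multiples lie outside $M$. Let $\zeta$ be a maximal one, and put $\gamma=\zeta+(1,\ldots,1)$. Then $K^\gamma$ is the boundary of the simplex on $[n]$, so $\beta_{n,\gamma}=1$. In particular $\gamma$ is the lcm of the set of all generators dividing it. This set contains $g$ and $h$, and $g_s<\gamma_s$ for $s\neq j$. Since $g_j=h_j$, deleting $g$ does not change the lcm. So $\gamma$ is not the degree of a Scarf face.
\end{proof}

Put $H=L\log L$. Let $\mathcal P$ be the set of pairs of monomials of degree $D$ that agree in exactly one coordinate and whose lcm $\alpha$ satisfies $a\leq H\leq\min_j\alpha_j$. For $P\in\mathcal P$, let $I_P$ indicate that $P$ is exactly the set of divisors of $\alpha$ in $G$. Then $Y=\sum_PI_P$ counts some of the ties.

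\begin{lemma}\label{lem:poisson}
If $0<\lambda\leq\infty$ and $p\to0$, then $\prob{Y=0}\to e^{-\kappa_n\lambda}$.
\end{lemma}

\begin{proof}
Here $L\to\infty$ and $L^n=O(D^{n-1})$, so $H\ll D$. For each $a\leq H$ there are $(1+o(1))m_n(D)$ possible $\alpha$. To specify a pair with lcm $\alpha$, choose the common coordinate, and then the $s$ coordinates in which the first member is smaller than $\alpha$. The number of pairs is
\[
\frac n2\sum_{s=1}^{n-2}\binom{n-1}s\binom{a-1}{s-1}\binom{a-1}{n-2-s}\ \sim\ \frac n2\binom{2n-4}{n-2}\frac{a^{n-3}}{(n-3)!}\qquad(a\to\infty),
\]
by Vandermonde's identity. Each has $\expect{I_P}=p^2q^{m_n(a)-2}$. By dominated convergence,
\[
\expect Y\sim m_n(D)\,p^2\,\frac n2\binom{2n-4}{n-2}\frac{L^{n-2}}{(n-3)!}\int_0^\infty x^{n-3}e^{-x^{n-1}}dx=\kappa_n\frac rL .
\]

Write $P\approx P'$ if the two lcm's have a common divisor of degree $D$. Then $I_P$ is independent of the family of all $I_{P'}$ with $P'\not\approx P$. In this situation the Chen--Stein bound \cite[Theorem 1]{AGG} states that
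\[
\bigl|\prob{Y=0}-e^{-\expect Y}\bigr|\leq\frac1{\expect Y}\Bigl(\sum_{P\approx P'}\expect{I_P}\expect{I_{P'}}+\sum_{P\approx P',\,P\neq P'}\expect{I_PI_{P'}}\Bigr).
\]
If $P'\approx P$, the members of $P'$ are within $2H$ of those of $P$ in every coordinate. Given $P$, there are thus $O(H^{2n-3})$ such $P'$, and $O(H^{n-2})$ of them share a member with $P$. Also $\expect{I_PI_{P'}}\leq p^{|P'\setminus P|}\expect{I_P}$. The right side is therefore $O(p^2H^{2n-3}+pH^{n-2})=O(L^{-1}\log^{2n-3}L)$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:otherties}
If $\lambda=0$, there are a.a.s.\ no ties. If $0<\lambda<\infty$, then a.a.s.\ every tie is counted by $Y$.
\end{lemma}

\begin{proof}
In both cases $pD^{n-2}=O(D^{-1/n})$. So a.a.s.\ no element of $G$ has a zero coordinate, and we need only consider lcm's $\alpha$ of full support. The two contact sets of a tie cover $[n]$ and overlap. By \eqref{eq:union} and \eqref{eq:mu}, the expected number of ties with lcm $\alpha$ is at most
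\begin{equation}\label{eq:ties}
C\sum_j\frac{(pV)^2e^{-cpV}}{s_j\,s_1\cdots s_n}=Cp\sum_j\frac{pVe^{-cpV}}{a\,s_j}\leq Cp\,\frac{\min(1,u)}{a^2}+Cp\sum_j\frac1{a\,\alpha_j}.
\end{equation}
Summed over all $\alpha$, the last term gives $O(pD^{n-2}\log^2D)=o(1)$. Since $n\geq3$, we have $\sum_a\min(1,u)/a^2\leq C/L$, so the other term gives $O(r/L)$. This settles the case $\lambda=0$.

Now let $0<\lambda<\infty$, so that $L$ has order $D^{1-1/n}$. There are three ranges.
\begin{itemize}
\item Suppose $\min_j\alpha_j<H$. There are $O(HD^{n-2})$ such degrees for each $a$, so \eqref{eq:ties} sums to $O(pD^{n-2}H/L)+o(1)=o(1)$.
\item Suppose $\min_j\alpha_j\geq H$ and $a>H$. Then every $s_j$ is at least $H$, and the largest is at least $a/n$. Hence $pV\geq pH^{n-1}/n\geq c\log^2D$, and the left side of \eqref{eq:ties} sums to $o(1)$.
\item Suppose $a\leq H\leq\min_j\alpha_j$. A tie not counted by $Y$ has two common coordinates, or its lcm has a third divisor in $G$. In both cases the sizes of the contact sets sum to at least $n+2$. By \eqref{eq:union}, the expected number of such ties is at most
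\[
Cm_n(D)\sum_{a\leq H}a^{-n-2}u^2\leq CrL^{1-n}\sum_{a\leq H}a^{n-4}=O(rL^{-2}\log^{n-2}L)=o(1).\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scarf}]
Recall that generic ideals are Scarf. The case $\lambda=0$ follows from Lemma \ref{lem:otherties}. Let $\lambda>0$. By passing to subsequences, we may assume that $p\to0$ or that $p$ is bounded below.

Suppose that $p\to0$. Since $H\ll D$ and $pH^{n-1}\to\infty$, a.a.s.\ there is for each $l$ an $f\in G$ with $f_s<H$ for all $s\neq l$. By Lemmas \ref{lem:notscarf} and \ref{lem:poisson},
\[
\prob{M\text{ is generic}}\leq\prob{M\text{ is Scarf}\,}\leq\prob{Y=0}+o(1)=e^{-\kappa_n\lambda}+o(1).
\]
This suffices if $\lambda=\infty$. If $\lambda<\infty$, Lemma \ref{lem:otherties} gives $\prob{M\text{ is generic}}\geq\prob{Y=0}-o(1)$.

Suppose that $p$ is bounded below, so that $\lambda=\infty$. Let $\alpha$ have full support and degree $D+1$. With probability $p^n$, all $n$ of its divisors of degree $D$ lie in $G$. Then $K^\alpha$ consists of $n$ points and $\beta_{2,\alpha}=n-1\geq2$, which is impossible for a Scarf ideal. The number of such $\alpha$ that we can choose with disjoint sets of divisors of degree $D$ tends to infinity. So $M$ is a.a.s.\ not Scarf.
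\end{proof}

\section{The regularity of random monomial ideals}

Recall that $\reg(S/M)$ is the maximum of $|\alpha|-i$ over all $\beta_{i,\alpha}\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Call a monomial \emph{admissible} if the model can select it. Let $\delta=pD^{t-1}$ for $\Mmodel$ and $\delta=pD^t$ for $\Imodel$. Then $\delta\to0$ and $\delta D\to\infty$. Fix $0<\eps<1/2$.

The expected number of elements of $G$ involving at most $t$ variables is $O(\delta)$, so a.a.s.\ there are none. Now let $J\subseteq[n]$ with $|J|\geq t+1$, and let $y\geq0$ be a real vector supported in $J$ with $|y|=D$. The expected number of $g\in G$ supported in $J$ with $\|g-y\|_\infty<\eps D/2$ is at least $c_\eps\delta D$. Applying this to a net of bounded size, we see that a.a.s.\ every such $y$ has some $g\in G$ supported in $J$ with $\|g-y\|_\infty<\eps D$. In particular $\dim(S/M)=t$ a.a.s.

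\emph{Upper bound.} Let $\alpha\in[0,D]^n$ with $|\alpha|>(t+n\eps)D$, and put $J=\{j:\alpha_j>\eps D\}$. Then $\sum_{j\in J}(\alpha_j-\eps D)>tD$. So $|J|\geq t+1$, and there is a $y$ as above with $y_j\leq\alpha_j-\eps D$ on $J$. The corresponding $g$ strongly divides $\alpha$. Hence $\reg(S/M)\leq(t+n\eps)D$ a.a.s.

\emph{Lower bound.} Fix an integer $N$. For $0<s<N$, let $R_s$ be the set of admissible monomials $g$ in $x_1,\ldots,x_{t+2}$ with
\[
g_{t+1}<\delta^{-s/N},\qquad g_{t+2}<\delta^{s/N-1}.
\]
Both bounds are $o(D)$ and their product is $1/\delta$. So $p|R_s|\le C$. For $j\leq t$, the disjoint subsets $R_{s,j}=\{g\in R_s:g_j>(1-\eps)D\}$ satisfy $p|R_{s,j}|\geq c_\eps$ for large $D$. For $s\neq s'$ we have $p|R_s\cap R_{s'}|=O(\delta^{1/N})$, so a.a.s.\ $G$ misses all these intersections.

Delete the intersections from the sets $R_s$. Consider the event that $G$ has exactly $t$ elements in what remains of $R_s$, one in each $R_{s,j}$. These $N-1$ events are independent, and each has probability at least some $c'_\eps>0$ that does not depend on $N$. So with probability at least $1-(1-c'_\eps)^{N-1}-o(1)$, some original set $R_s$ meets $G$ in exactly $t$ elements, one in each $R_{s,j}$. Let $\alpha$ be their lcm. It has no other divisors in $G$, and only the $j$th element has $j$ in its contact set. Lemma \ref{lem:koszul}(b) gives $\beta_{t,\alpha}=1$, so $\reg(S/M)\geq t(1-\eps)D-t$. Since $N$ and $\eps$ are arbitrary, the theorem follows.
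\end{proof}

\section{Questions on the average Betti numbers}

Our proof of Theorem \ref{thm:linear} gives a poor value of $C_n$, while Theorem \ref{thm:M} shows that $C_n\geq1+\sum_ic_{n,i}$. We do not know whether sparse ideals generated in one degree are the extreme case. Does $\expect{\beta_i}\leq c_{n,i}\expect{\beta_1}$ hold in every graded model? It would also be good to have a combinatorial interpretation of the numbers $c_{n,i}$. The last of them, $(n-1)^{n-2}$, counts the rooted trees on $n-1$ labeled vertices.

\end{document}
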